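\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}

\title{Polytopal $\Z^d$-subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subshift, nonexpansive, closing, coding polytope}

\begin{document}

\begin{abstract}
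A $\Z^d$-subshift is {\em polytopal} if, for some integer polytope, the color of each vertex is determined by the colors of the remaining lattice points. Franks and Kra proved that a $\Z^2$-subshift with finitely many nonexpansive rays, all rational and closing, has a recoding with this property. For every $d$, every $\Z^d$-subshift and every integer polytope, we give a necessary and sufficient condition for the polytope to be coding in some recoding. We also characterize the $\Z^2$-subshifts that are isomorphic to polygonal ones. Neither closing nor rationality can be omitted, even up to isomorphism and in the absence of antiparallel nonexpansive rays. In particular, there is a mixing shift of finite type that has the same three nonexpansive rays as the Ledrappier shift and is not isomorphic to any polygonal shift.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\cA^{\Z^d}$ be a subshift over a finite alphabet, whose elements we call {\em colorings}. A set $A\subset\Z^d$ {\em codes} a set $B$ if any two colorings in $X$ that agree on $A$ also agree on $B$. The standard illustration is the Ledrappier shift~\cite{ledrappier}, given by the equations
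\[
x(i,j)+x(i+1,j)+x(i,j+1)=0 \pmod 2,
\]
in which any two of the points $(0,0)$, $(1,0)$, $(0,1)$ code the third.

By an {\em integer polytope} we mean the convex hull $\cP$ of a finite subset of $\Z^d$ with at least two points. It is a {\em coding polytope} for $X$ if each vertex $v$ is coded by $(\cP\cap\Z^d)\setminus\{v\}$, and $X$ is {\em polytopal} if it has a coding polytope. For $d=2$ these are the {\em polygonal} shifts of Franks and Kra~\cite{FK}. They arise in algebraic dynamics~\cite{schmidt}, in work on Nivat's conjecture~\cite{CK}, and from permutive local rules~\cite{salo-corners}.

Coding polytopes are tied to the expansive subdynamics of Boyle and Lind~\cite{BL}, in its one-sided form (see~\cite{ELMW,DMP}). For nonzero $\lambda\in\R^d$ and $r>0$, set
\[
H_\lambda=\{u\in\Z^d\colon \lambda\cdot u>0\},\qquad B_r=\{u\in\Z^d\colon |u|\le r\}.
\]
The direction $\lambda$ is {\em expansive} if $H_\lambda$ codes $0$. The main theorem of~\cite{FK} (Theorems~1.2 and~5.12 there) concerns an infinite $\Z^2$-subshift with finitely many nonexpansive directions, each of them rational and {\em closing}. The last condition says that $H_\lambda$ and a long block of its boundary line code the whole line. The conclusion is that some {\em recoding}, meaning some higher block presentation, has a coding polygon whose inner normals are the nonexpansive directions. The proof uses light cones of one dimensional endomorphisms, and Question~7.5 of~\cite{FK} asks for analogues in higher dimensions.

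Our first result gives such an analogue, with no hypothesis on the shift or on the polytope. A {\em flag half space} is the set of lattice points that are lexicographically positive for a list of linear forms (Definition~\ref{def:flag}). It is {\em generic} for $\cP$ if, for some vertex $v$, it contains $u-v$ for every other lattice point $u$ of $\cP$. Thus $H_\lambda$ is generic exactly when $\lambda$ attains its minimum on $\cP$ at a single point.

\begin{thm}\label{th:main}
Let $X$ be a $\Z^d$-subshift and let $\cP$ be an integer polytope. The following are equivalent:
\begin{enumerate}
\item $\cP$ is a coding polytope for some recoding of $X$.
\item In some recoding of $X$, every vertex of $\cP$ is coded by the vertices adjacent to it.
\item There exists $r$ such that $H_\lambda\cap B_r$ codes $0$ in $X$ whenever $H_\lambda$ is generic for $\cP$.
\item Every flag half space that is generic for $\cP$ codes $0$ in $X$.
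\end{enumerate}
\end{thm}

Condition~(2) strengthens the conclusion of Franks and Kra in the plane as well. For example, every shift with a coding triangle has a recoding in which any two vertices code the third.

A flag half space is {\em total} if it is the positive cone of a total order on $\Z^d$. In any dimension, we call $\lambda$ {\em closing} if every total flag half space that contains $H_\lambda$ codes $0$. When the polytope is not prescribed, no recoding is needed.

\begin{thm}\label{th:polytopal}
A $\Z^d$-subshift is polytopal if and only if some recoding of it is polytopal, and this holds if and only if every direction is closing.
\end{thm}

For $d=2$ this is known. Salo~\cite{salo-note} attributes it to Franks and Kra and to earlier work of Guillon, Kari and Zinoviadis, which we know only through his account. In the same note, Salo constructs a shift that is isomorphic to the Ledrappier shift and is not polygonal. So these results do not say which dynamical systems have a polygonal presentation, and we turn to that problem next.

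For a rational direction $\lambda$ in the plane, consider the relation of agreeing on some translate of $H_\lambda$. We call $\lambda$ {\em intrinsically closing} if this relation contains a compact open equivalence relation on $X$ that is invariant under translation along the boundary of $H_\lambda$ (Definition~\ref{def:intrinsic}). This property is preserved by isomorphism.

\begin{thm}\label{th:iso}
\leavevmode
\begin{enumerate}
\item A $\Z^d$-subshift $X$ is isomorphic to a polytopal shift if and only if each direction is closing for some shift isomorphic to $X$, where this shift may depend on the direction.
\item A $\Z^2$-subshift $X$ is isomorphic to a polygonal shift if and only if each nonexpansive direction is rational and intrinsically closing. In that case there are finitely many nonexpansive directions, and an integer polygon is a coding polygon for some shift isomorphic to $X$ if and only if all of them are among its inner normals.
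\end{enumerate}
\end{thm}

One would prefer a criterion that involves only the set of nonexpansive directions. Hochman's examples~\cite{hochman} rule this out in general, but their nonexpansive directions come in opposite pairs. In~\cite[Section~7]{FK}, Franks and Kra ask for a shift that is not closing and has finitely many nonexpansive directions, no two of them opposite. Salo's shift has these properties, but an isomorphism removes the defect. This leaves the possibility that every shift with finitely many nonexpansive directions, no two opposite, is isomorphic to a polygonal shift. We show that this fails in two different ways.

\begin{thm}\label{th:examples}
\leavevmode
\begin{enumerate}
\item There is a topologically mixing $\Z^2$-shift of finite type whose nonexpansive directions are exactly $(1,0)$, $(0,1)$ and $(-1,-1)$, such that none of the three is closing for any isomorphic shift.
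\item There is a $\Z^2$-subshift with finitely many nonexpansive directions, no two of them opposite, two of which are irrational.
\end{enumerate}
\end{thm}

The first example also shows that for $d\ge3$ it is not enough to test ordinary half spaces and total ones in Theorem~\ref{th:main} (Corollary~\ref{cor:highdim}). Along the way, we show in Example~\ref{ex:minimal} that minimal recoding polygons need not be unique up to translation, answering~\cite[Question~7.1]{FK}.

\section{Background on coding and half spaces}

\subsection{Coding, recoding and isomorphism}
The shift action is given by $(T^ux)(v)=x(u+v)$. The {\em difference set} of $x,y\in X$ is
\[
D(x,y)=\{u\in\Z^d\colon x(u)\ne y(u)\}.
\]
Since $D(T^ux,T^uy)=D(x,y)-u$, translates of difference sets are difference sets. A set $A$ codes $B$ exactly when every difference set that meets $B$ also meets $A$. By compactness, a set that codes a point has a finite subset that codes it~\cite[Lemma~2.5]{FK}.

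For a finite nonempty $F\subset\Z^d$, the {\em recoding} $X_F$ is the image of $X$ under $x\mapsto((T^ux)|_F)_{u\in\Z^d}$. Up to renaming letters, these are the recodings of~\cite[Definition~2.3]{FK}. Thus $A$ codes $B$ in $X_F$ if and only if $A+F$ codes $B+F$ in $X$.

More generally, a {\em generator} is a continuous map $\alpha$ from $X$ to a finite set such that $x\mapsto(\alpha(T^ux))_{u\in\Z^d}$ is injective. We write $X_\alpha$ for the image, and set
\[
D_\alpha(x,y)=\{u\colon\alpha(T^ux)\neq\alpha(T^uy)\}.
\]
The shifts isomorphic to $X$ are exactly the shifts $X_\alpha$. Isomorphisms are block codes, so for any generators $\alpha,\beta$ there exists $M$ with
\begin{equation}\label{eq:close}
D_\alpha(x,y)\subset D_\beta(x,y)+B_M\quad\text{for all }x,y\in X.
\end{equation}

\subsection{Expansive directions}
A {\em direction} is a nonzero vector, considered up to positive multiples. Franks and Kra work with rays. Their ray $\ell$ corresponds to the direction $\lambda$ for which $H_\lambda$ lies to the left of $\ell$. Oriented edges of a polygon then correspond to inner normals, and antiparallel rays to opposite directions.

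Say that $D\subset\Z^d$ is {\em $\lambda$-sublinear} if, for every $\eps>0$, the function $p\mapsto\lambda\cdot p-\eps|p|$ is bounded above on $D$.

\begin{lemma}\label{lem:sublinear}
A direction $\lambda$ is nonexpansive if and only if some nonempty difference set is $\lambda$-sublinear.
\end{lemma}

\begin{proof}
If $\lambda$ is nonexpansive, some difference set contains $0$ and misses $H_\lambda$. If $\lambda$ is expansive, choose a finite $A\subset H_\lambda$ that codes $0$. Any nonempty difference set then contains a sequence $(p_n)$ with $p_{n+1}-p_n\in A$. Along it, $\lambda\cdot p_n$ grows at least linearly and $|p_n|$ at most linearly.
\end{proof}

In particular, if $\lambda$ is expansive, colorings that agree on a translate of $H_\lambda$ are equal. By~\eqref{eq:close}, isomorphic shifts have the same expansive directions.

\begin{example}\label{ex:algebraic}
Let $\F$ be a finite field and let $V$ be the vertex set of a two dimensional integer polygon $\cP$. Define
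\[
L(\cP,\F)=\Bigl\{x\in\F^{\Z^2}\colon\sum_{v\in V}x(u+v)=0\text{ for all }u\in\Z^2\Bigr\}.
\]
Then $\cP$ is a coding polygon, so every direction that is not an inner normal of $\cP$ is expansive. Let $\lambda$ be the primitive inner normal of an edge $[v,v']$. The equations prescribe $x(u+v)+x(u+v')$ in terms of sites at which $\lambda$ is larger. Starting from $x=0$ on $H_\lambda$ and $x(0)=1$, we can therefore solve them successively on the lines $\lambda\cdot u=0,-1,-2,\dots$. This recovers the well known fact that the nonexpansive directions are exactly the inner normals.
\end{example}

\subsection{Flag half spaces}

\begin{defn}\label{def:flag}
Let $\lambda_1,\dots,\lambda_k\in\R^d$ be orthonormal, with $k\ge1$. The associated {\em flag half space} $H$ consists of those $u\in\Z^d$ for which $(\lambda_1\cdot u,\dots,\lambda_k\cdot u)$ has a nonzero entry and its first nonzero entry is positive. It is {\em total} if $H\cup-H=\Z^d\setminus\{0\}$. Its {\em leading direction} is $\pi(H)=\lambda_1$, the only unit vector $\lambda$ with $H_\lambda\subset H$.
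\end{defn}

Let $\cH$ be the set of flag half spaces, with the topology inherited from $\{0,1\}^{\Z^d}$. The first part of the next lemma is standard (see~\cite{sikora} for spaces of total orders).

\begin{lemma}\label{lem:flags}
\leavevmode
\begin{enumerate}
\item $\cH$ is the closure of $\{H_\lambda\colon\lambda\ne0\}$, and so is compact. The map $\pi$ is continuous, and the total flag half spaces form a closed set.
\item The set of $H\in\cH$ that code $0$ is open. If it contains a closed set $\cK$, then there exists $r$ such that $H\cap B_r$ codes $0$ for all $H\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flag half space of $\lambda_1,\dots,\lambda_k$ is the limit of $H_\mu$ for $\mu=\sum_i\eps^i\lambda_i$ as $\eps\downarrow0$. Conversely, suppose that $H_{\mu_n}\to H$. Pass to a subsequence with $\mu_n/|\mu_n|\to\lambda_1$. Having chosen $\lambda_1,\dots,\lambda_k$, project the $\mu_n$ onto their orthogonal complement. Stop if infinitely many projections vanish. Otherwise pass to a subsequence along which the normalized projections converge, and call the limit $\lambda_{k+1}$. If $\lambda_i\cdot u$ is the first nonzero entry for $u$, then $\mu_n\cdot u$ eventually has the same sign. If there is no such entry, then $\mu_n\cdot u=0$ infinitely often. Hence $H$ is the flag half space of the resulting list.

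The graph of $\pi$ is defined by the closed condition $H_\lambda\subset H$, so $\pi$ is continuous. Totality is also a closed condition.

If $H$ codes $0$, then so does some $H\cap B_r$, and so does every $H'$ with $H'\cap B_r=H\cap B_r$. This gives openness, and a finite cover of $\cK$ gives the uniform $r$.
\end{proof}

\subsection{Closing directions}\label{sec:closing}
Recall that $\lambda$ is {\em closing} if every total $H\in\cH$ with leading direction $\lambda$ codes $0$. With this convention, expansive directions are closing. In the plane $H_\lambda$ is itself total when $\lambda$ is irrational, so an irrational direction is closing only if it is expansive.

We represent a rational direction in the plane by a primitive vector $\lambda\in\Z^2$, and let $e$ generate $\lambda^\perp\cap\Z^2$. For $n\in\Z$, define
\[
R_n=\{(x,y)\in X\times X\colon x(u)=y(u)\text{ whenever }\lambda\cdot u>n\}.
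\]
These closed equivalence relations increase with $n$ and are invariant under $T^e\times T^e$. For nonexpansive $\lambda$, condition~(2) below is the definition of closing in~\cite{FK}.

\begin{lemma}\label{lem:closing}
For a rational direction $\lambda$ in the plane, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is closing.
\item For some $N$, the set $H_\lambda\cup\{e,2e,\dots,Ne\}$ codes $\Z e$.
\item $R_m$ is open in $R_n$ whenever $m\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The total flag half spaces with leading direction $\lambda$ are $H_\lambda\cup\{ke\colon k>0\}$ and $H_\lambda\cup\{ke\colon k<0\}$. If both code $0$, then for some $N$, any $N$ consecutive points of $\Z e$ together with $H_\lambda$ code the next point on either side. This gives~(2). Under~(2), the relation $R_{-1}$ consists of the pairs in $R_0$ that agree on a fixed finite set, so it is open in $R_0$. Translating gives~(3).

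Finally, $R_{-1}$ is the decreasing intersection of the compact sets of pairs in $R_0$ that agree on $\{-Ne,\dots,Ne\}$. If it is open in $R_0$, it equals one of these sets. Translating the block to either side of $0$ gives~(1).
\end{proof}

\section{Recoding to obtain polytopal shifts}

\subsection{Sets that code after a recoding}
We begin with one vertex at a time.

\begin{thm}\label{th:criterion}
Let $X$ be a $\Z^d$-subshift and let $S\subset\Z^d$ be finite and nonempty. The following are equivalent:
\begin{enumerate}
\item $S+F$ codes $F$ for some finite nonempty $F\subset\Z^d$.
\item Every flag half space containing $S$ codes $0$.
\item There exists $r$ such that $H_\lambda\cap B_r$ codes $0$ whenever $S\subset H_\lambda$.
\end{enumerate}
\end{thm}

This statement has a classical source in algebra. Coding between finite sets is an {\em equivariant system of ideals} in the sense of~\cite{CLN}. Condition~(1) is Pr\"ufer's form of integral dependence for such a system, and its description by linear preorders goes back to Lorenzen; see~\cite{CLN} for this theory and its history. We give a direct proof. It runs a rotor walk, as in~\cite{PDDK}, on a difference set, with one rotor for each local pattern.

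\begin{proof}
Assume~(1), and choose $r$ with $S+F-F\subset B_r$. If $S\subset H_\lambda$, let $f$ minimize $\lambda$ on $F$. Then $S+F-f$ codes $0$ and is contained in $H_\lambda\cap B_r$. This proves~(3). Conditions~(2) and~(3) are equivalent by Lemma~\ref{lem:flags}: the set $\{H\in\cH\colon S\subset H\}$ is closed, and each of its elements agrees with some $H_\lambda$ on $S\cup B_r$.

Now assume~(3). Let $\cT$ be the finite family of sets $D\cap B_r$, where $D$ ranges over the difference sets containing $0$. If $\tau\in\cT$, then $\tau$ meets every $H_\lambda$ that contains $S$. So no linear form is positive on $S$ and nonpositive on $\tau$. By the separation theorem, the convex hull of $S$ meets the cone generated by $\tau$. This is a rational system of linear conditions, so it has a rational solution. Clearing denominators, we find that a nonempty sum of elements of $S$ equals a sum of elements of $\tau$, with repetitions allowed. Thus there are integers $0\le k_\tau<n_\tau$ and a closed path
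\[
p^\tau_0,\ p^\tau_1,\ \dots,\ p^\tau_{n_\tau}=p^\tau_0
\]
in $\Z^d$ whose first $k_\tau$ steps lie in $\tau$ and whose remaining steps lie in $-S$. Set
\[
F=\Bigl\{\sum_{\tau\in\cT}p^\tau_{i_\tau}\colon 0\le i_\tau<n_\tau\text{ for all }\tau\Bigr\}.
\]

Suppose that a difference set $D$ meets $F$. Among all tuples $(i_\tau)$ for which $q=\sum_\tau p^\tau_{i_\tau}$ lies in $D$, choose one that maximizes $\sum_\tau i_\tau$. Let $\sigma=(D-q)\cap B_r$, which belongs to $\cT$, and let $w=p^\sigma_{i_\sigma+1}-p^\sigma_{i_\sigma}$. Since the path is closed, $q+w\in F$. If $i_\sigma<k_\sigma$, then $w\in\sigma$, so $q+w\in D$, and $i_\sigma+1<n_\sigma$. This contradicts maximality. Hence $w\in-S$, and so $q\in S+F$. Thus $D$ meets $S+F$, proving~(1).
\end{proof}

\subsection{Coding polytopes}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a vertex $v$, let $S_v=((\cP\cap\Z^d)-v)\setminus\{0\}$, and let $S_v'$ be the set of vectors from $v$ to the adjacent vertices. Each of the inclusions $S_v\subset H_\lambda$ and $S'_v\subset H_\lambda$ says that $v$ is the unique minimizer of $\lambda$ on $\cP$.

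Theorem~\ref{th:criterion}, applied to the finitely many sets $S_v$, shows that (1) implies~(4) and that (4) implies~(3). If~(3) holds, the same theorem gives sets $F_v$ such that $S_v'+F_v$ codes $F_v$. This property persists when a finite set is added to $F_v$ in the sense of Minkowski. So $F=\sum_vF_v$ serves for every vertex, and $X_F$ satisfies~(2). Clearly (2) implies~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polytopal}]
A total $H$ is generic for every integer polytope $\cP$. Indeed, $H$ agrees with some $H_\lambda$ on the differences of lattice points of $\cP$, and totality forces $\lambda$ to be injective on these lattice points. By Theorem~\ref{th:main}, if some recoding of $X$ is polytopal, then every direction is closing for $X$.

Conversely, suppose that every direction is closing. By Lemma~\ref{lem:flags}, there exists $r\ge1$ such that $H\cap B_r$ codes $0$ for every total $H$. Let $\cP$ be the Minkowski sum of the segments $[0,u]$ for $u\in B_r$. A vertex $v$ is the unique minimizer of each $\lambda$ in a nonempty open set, so we can choose such a $\lambda$ with $H_\lambda$ total. Then $v$ is the sum of those $u\in B_r$ with $\lambda\cdot u<0$. It follows that $v+(H_\lambda\cap B_r)$ lies in $\cP\setminus\{v\}$, and this set codes $v$. Hence $X$ itself is polytopal.
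\end{proof}

\subsection{Recoding polygons}
In the plane we recover the theorem of Franks and Kra, and can list all of the polygons that occur. (The existence of a possibly degenerate polygon whose inner normals are exactly the nonexpansive directions is~\cite[Lemma~5.11]{FK}.)

\begin{cor}\label{cor:plane}
Suppose that every direction is closing for the $\Z^2$-subshift $X$. Then the nonexpansive directions are rational and finite in number. An integer polygon is a coding polygon for some recoding of $X$ if and only if all of them are among its inner normals, and the recoding can then be chosen so that each vertex is coded by its neighbors.
\end{cor}

\begin{proof}
A flag half space in the plane is either total or of the form $H_\lambda$, and $H_\lambda$ is generic for a polygon unless $\lambda$ is an inner normal. So the statement about polygons follows from Theorem~\ref{th:main}. A coding polygon exists by Theorem~\ref{th:polytopal}, and this gives the first assertion.
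\end{proof}

Following~\cite{FK}, a {\em minimal recoding polygon} is a coding polygon for a recoding of $X$ that has the least possible number of edges, and is minimal under inclusion among such polygons.

\begin{example}\label{ex:minimal}
Consider the integer quadrilaterals with edge vectors
\[
a_1(3,2),\quad a_2(2,3),\quad a_3(-2,-1),\quad a_4(-1,-2),
\]
where the $a_i$ are positive integers. These vectors sum to zero exactly when
\[
a_1+a_2=3k,\qquad a_3+a_4=5k,\qquad a_1-a_2=a_3-a_4
\]
for some integer $k\geq1$. The width and height of the quadrilateral then add up to $15k$. For $k=1$ the solutions are $(2,1,3,2)$ and $(1,2,2,3)$. They give a quadrilateral $\cP$ of width $8$ and height $7$, and a quadrilateral $\cP'$ of width $7$ and height $8$. Neither contains a translate of the other, or any of the quadrilaterals with $k>1$. By Example~\ref{ex:algebraic} and Corollary~\ref{cor:plane}, both are minimal recoding polygons for $L(\cP,\F_2)$. So uniqueness fails even when there are no antiparallel edges.
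\end{example}

\section{Polytopal shifts up to isomorphism}

\subsection{Patching generators}
Generators that work in different directions can be combined by placing each of them on the appropriate part of a large sphere.

\begin{thm}\label{th:patch}
Let $X$ be a $\Z^d$-subshift and let $\cK\subset\cH$ be closed. Suppose that for each unit vector $\lambda$ there is a generator $\alpha$ such that every $H\in\cK$ with $\pi(H)=\lambda$ codes $0$ in $X_\alpha$. Then there is a generator $\beta$ such that every $H\in\cK$ codes $0$ in $X_\beta$.
\end{thm}

\begin{proof}
For a generator $\alpha$, the set of $H\in\cK$ that fail to code $0$ in $X_\alpha$ is compact, by Lemma~\ref{lem:flags}. Let $U_\alpha$ be the complement in the unit sphere of its image under $\pi$. By hypothesis, these open sets cover the sphere. Fix a finite subcover and $\delta\in(0,1)$ such that every ball of radius $\delta$ in the sphere lies in one of its members. Choose $M$ so that~\eqref{eq:close} holds for any two generators in the subcover, and take $r>2(\sqrt d+M)/\delta^2$.

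For $v\in V=B_r\setminus\{0\}$, choose a generator $\alpha_v$ from the subcover such that $U_{\alpha_v}$ contains the ball of radius $\delta$ about $v/|v|$. Define the generator
\[
\beta(x)=\bigl(\alpha_v(T^{-v}x)\bigr)_{v\in V}.
\]
For any pair of colorings, which we omit from the notation, we have
\[
D_\beta=\bigcup_{v\in V}(D_{\alpha_v}+v).
\]

Suppose that $H\in\cK$ does not code $0$ in $X_\beta$, and let $\lambda=\pi(H)$. For some pair, $D_\beta$ contains $0$ and misses $H$. Choose $v\in V$ with $-v\in D_{\alpha_v}$. Then $D_{\alpha_v}+v$ is a difference set of $X_{\alpha_v}$ that contains $0$ and misses $H$. Therefore $\lambda\notin U_{\alpha_v}$.

Rounding the coordinates of $r\lambda$ toward zero gives $v'\in V$ with $\lambda\cdot v'\ge r-\sqrt d$. By~\eqref{eq:close}, there exists $q\in D_{\alpha_{v'}}$ with $|q+v|\le M$. As $q+v'\in D_\beta$ and $H_\lambda\subset H$, we have $\lambda\cdot(q+v')\le0$. Hence $\lambda\cdot v\ge r-\sqrt d-M>0$, and so
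\[
\Bigl|\lambda-\frac v{|v|}\Bigr|^2=2-\frac{2\lambda\cdot v}{|v|}\le\frac{2(\sqrt d+M)}r<\delta^2.
\]
This gives $\lambda\in U_{\alpha_v}$, a contradiction.
\end{proof}

\subsection{An intrinsic form of closing}
Let $d=2$, let $\lambda$ be rational, and let $e$ and $R_n$ be as in Section~\ref{sec:closing}.

\begin{defn}\label{def:intrinsic}
The direction $\lambda$ is {\em intrinsically closing} if there is an equivalence relation $E$ on $X$ such that:
\begin{enumerate}
\item $E$ is a closed subset of $R_m$ for some $m$.
\item $E\cap R_n$ is open in $R_n$ for every $n$.
\item $(T^e\times T^e)E=E$.
\end{enumerate}
\end{defn}

The first two conditions say that $E$ is compact and open in $\bigcup_nR_n$, with the inductive limit topology. A generator $\alpha$ gives its own relations $R^\alpha_n$ on $X$. By~\eqref{eq:close}, there is an integer $C$ with $R_{n-C}\subset R_n^\alpha\subset R_{n+C}$ for all $n$. Hence the definition is invariant under isomorphism.

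\begin{prop}\label{prop:intrinsic}
A rational direction is intrinsically closing for $X$ if and only if it is closing for some shift isomorphic to $X$.
\end{prop}

\begin{proof}
If $\lambda$ is closing for $X_\alpha$, then $E=R_0^\alpha$ has the required properties by Lemma~\ref{lem:closing}.

Conversely, let $E$ and $m$ be as in the definition. Since $E$ is closed, $X/E$ is a compact Hausdorff space. Restriction of colorings to $\{u\colon\lambda\cdot u>m\}$ induces a continuous map from $X/E$ to a totally disconnected space. Its fibers are finite, because each $R_m$-class is compact and is partitioned into relatively open $E$-classes. A connected subset of $X/E$ lies in one fiber, and so is a point. Therefore $X/E$ is totally disconnected, and its clopen sets separate points.

Each pair in the compact set $R_{m+1}\setminus E$ is thus separated by a clopen union of $E$-classes, and finitely many such clopen sets suffice. Their indicator functions form a continuous map $\gamma$ from $X$ to a finite set that satisfies
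\begin{equation}\label{eq:gamma}
E=\{(x,y)\in R_{m+1}\colon\gamma(x)=\gamma(y)\}.
\end{equation}
Choose $f\in\Z^2$ with $\lambda\cdot f=m+1$, and define the generator
\[
\alpha(x)=\bigl(x(f),\gamma(x)\bigr).
\]

Suppose that $D_\alpha(x,y)$ misses $H_\lambda\cup\{e\}$. The first coordinate of $\alpha$ shows that $(x,y)\in R_{m+1}$, and so $(T^ex,T^ey)\in R_{m+1}$. By~\eqref{eq:gamma}, the latter pair lies in $E$. Hence $(x,y)\in E\subset R_m$, which gives $\alpha(x)=\alpha(y)$. Thus $H_\lambda\cup\{e\}$ codes $0$ in $X_\alpha$. The same argument applies to $-e$, and so $\lambda$ is closing for $X_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Part~(1) follows from Theorem~\ref{th:polytopal} and Theorem~\ref{th:patch}, with $\cK$ the set of total flag half spaces. Now let $d=2$. An expansive direction is closing for every $X_\alpha$, an irrational nonexpansive direction is closing for none, and Proposition~\ref{prop:intrinsic} covers the remaining directions. This proves the criterion in~(2). The other assertions follow from Corollary~\ref{cor:plane} and the invariance of nonexpansive directions under isomorphism.
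\end{proof}

\section{Shifts with no opposite nonexpansive directions}

\subsection{A shift of finite type with no polygonal presentation}\label{sec:sft}
Let $e_1,e_2$ be the standard basis of $\Z^2$, let $\Delta=\{0,e_1,e_2\}$, and let
\[
L=\{w\in\F_3^{\Z^2}\colon w(u)+w(u+e_1)+w(u+e_2)=0\text{ for all }u\}.
\]
By Example~\ref{ex:algebraic}, the nonexpansive directions of $L$ are $(1,0)$, $(0,1)$ and $(-1,-1)$. The dual module of $L$ is the integral domain $\F_3[t^{\pm1},(1+t)^{-1}]$, on which $(i,j)$ acts as multiplication by $t^i(-1-t)^j$. These elements are distinct, so Haar measure on $L$ is mixing (see~\cite{schmidt}). In particular, $L$ is topologically mixing.

Each constant coloring $\bar c$, for $c\in\F_3$, belongs to $L$. We glue together the three subsystems $\{\bar c\}\times L$ of $L\times L$, shifting them relative to one another.

Let $N=\Delta-\Delta$, and call distinct sites {\em adjacent} if their difference lies in $N$. Connectedness refers to this adjacency. A site $u$ is {\em flat} for $w\in L$ if $w$ is constant on $u+N$. Fix a bijection $s\colon\F_3\to\Delta$ with $s(0)=0$, and define a block code on $L\times L$ by
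\[
\phi(w,z)(u)=
\begin{cases}
\bigl(*,\ z(u+s(w(u)))\bigr)&\text{if $u$ is flat for $w$},\\
\bigl((T^uw)|_N,\ (T^uz)|_N\bigr)&\text{otherwise}.
\end{cases}
\]
The shift $X=\phi(L\times L)$ is topologically mixing, and
\begin{equation}\label{eq:glue}
\phi(\bar c,z)=T^{s(c)}\phi(\bar0,z).
\end{equation}

We record how much of $(w,z)$ can be read from $\xi=\phi(w,z)$. At a site that is not flat, $\xi$ displays the value of $w$, while a flat site has the same value of $w$ as its neighbors. So if $\Omega$ is connected and contains a site that is not flat, then $\xi|_\Omega$ determines $w|_\Omega$.

Next let $c=w(u)$ and $u'=u-s(c)$. If $u'$ is flat, then $w(u')=c$ and $\xi(u')=(*,z(u))$. If it is not, then $\xi(u')$ displays $z$ on $u'+N$, which contains $u$. Hence there is a function $\Theta$ with
\begin{equation}\label{eq:theta}
z(u)=\Theta\bigl(w(u),\ \xi(u-s(w(u)))\bigr).
\end{equation}

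The next three lemmas prove the first part of Theorem~\ref{th:examples}.

\begin{lemma}
The shifts $X$ and $L$ have the same nonexpansive directions.
\end{lemma}

\begin{proof}
Since $X$ contains the copy $\phi(\{\bar0\}\times L)$ of $L$, each nonexpansive direction of $L$ is nonexpansive for $X$. Let $\lambda$ be expansive for $L$, and suppose that $\phi(w,z)$ and $\phi(w',z')$ agree on the connected set $H_\lambda$.

If some site of $H_\lambda$ is not flat, then $w=w'$ on $H_\lambda$. By~\eqref{eq:theta}, we also have $z=z'$ on a translate of $H_\lambda$, and so $(w,z)=(w',z')$. Otherwise $w$ and $w'$ are constant on $H_\lambda$, and hence everywhere. By~\eqref{eq:glue}, both images then lie in the copy of $L$, and so they are equal.
\end{proof}

\begin{lemma}
No nonexpansive direction of $X$ is closing for any shift isomorphic to $X$.
\end{lemma}

\begin{proof}
Let $\lambda$ be one of the three directions, and let $e$ generate $\lambda^\perp\cap\Z^2$. The set
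\[
Z=\{z\in L\colon z|_{H_\lambda}=0,\ z(0)\ne0\}
\]
is compact and nonempty. Every $z\in Z$ satisfies $z(ke)=(-1)^kz(0)$, so $Z$ is invariant under $T^e$. The coloring of one line parallel to $e$ leaves exactly three choices for the next line in the direction $-\lambda$. A period of the first line permutes these choices. By induction, each $z\in Z$ is periodic on every line parallel to $e$.

Suppose that $\lambda$ is closing for $X_\alpha$. For $(w,z)\in L\times Z$, the colorings $\phi(w,z)$ and $\phi(w,\bar0)$ are distinct by~\eqref{eq:theta}, and they agree wherever $\lambda\cdot u>1$. So all of these pairs lie in a single $R^\alpha_n$, and we can define
\[
h(w,z)=\max\bigl\{\lambda\cdot u\colon u\in D_\alpha(\phi(w,z),\phi(w,\bar0))\bigr\}.
\]
By Lemma~\ref{lem:closing}, each $R^\alpha_m$ with $m\le n$ is clopen in $R_n^\alpha$. Thus $h$ is locally constant on the compact set $L\times Z$, and so depends only on the restriction of $(w,z)$ to some $B_r$. Moreover $h(T^ew,T^ez)=h(w,z)$.

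Fix $z\in Z$, and choose $p>0$ such that $T^{pe}z=z$ on $B_r$. Then $w\mapsto h(w,z)$ is continuous and invariant under $T^{pe}$. Since $L$ is mixing, it is constant. But~\eqref{eq:glue} gives
\[
h(\bar c,z)=h(\bar0,z)-\lambda\cdot s(c),
\]
and $\lambda$ is not constant on $\Delta$. This is a contradiction.
\end{proof}

\begin{lemma}
The shift $X$ is of finite type.
\end{lemma}

\begin{proof}
Let $\xi$ be a coloring of $\Z^2$ that has a {\em local lift} at every site $u$, meaning a pair $(w',z')\in L\times L$ with $\phi(w',z')=\xi$ on $u+B_5$. We show that $\xi\in X$. Let $G$ be the set of sites at which $\xi$ displays the symbol $*$.

If two points of $u+\Delta$ lie in $G$, then so does the third. Indeed, for a local lift at $u$ the two points are flat and adjacent, so they have a common value $c$. The equation on $u+n+\Delta$, for $n\in N$, shows that $w'$ equals $-2c=c$ throughout the neighborhood of the third point.

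We claim that every connected component $K$ of $G$ has the form
\begin{equation}\label{eq:triangle}
\{(i,j)\colon i\ge a,\ j\ge b,\ i+j\le t\},
\end{equation}
where $a,b\in\Z\cup\{-\infty\}$ and $t\in\Z\cup\{\infty\}$. Call a finite nonempty set of this form a triangle; single points are triangles. Suppose that $K_0\subset G$ is a triangle and that $p\in G\setminus K_0$ is adjacent to a point of $K_0$. A step to an adjacent site decreases exactly one of $i$, $j$, $-i-j$, and decreases it by one. So $p$ violates exactly one of the three inequalities. By symmetry, we may assume that it lies in the row
\[
\{(i,b-1)\colon a\le i\le t-b+1\}.
\]
Any two consecutive points of this row form a translate of $\Delta$ with a point of $K_0$. Hence the whole row lies in $G$, and adding it to $K_0$ gives a larger triangle. Enumerating $K$ so that initial segments are connected, we see that $K$ is an increasing union of triangles. This proves the claim.

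Let $\partial K$ be the set of points of $K$ that have a neighbor outside $G$. It is the union of the at most three sides on which an inequality in~\eqref{eq:triangle} is an equality. Each side is connected, and any two sides share a corner. So $\partial K$ is connected, and it is empty only when $K=\Z^2$.

For $u\notin G$, let $w(u)$ be the value that $\xi(u)$ displays for $w$ at $u$. Suppose that $p,q\in\partial K$ are equal or adjacent, with respective neighbors $p',q'\notin G$. A local lift at $p$ gives
\[
w(p')=w'(p)=w'(q)=w(q').
\]
Since $\partial K$ is connected, $w$ takes a single value on the outside neighbors of $K$. Define $w$ on $K$ to be this value, or to be $0$ if $K=\Z^2$. Now $w$ is defined everywhere, and each site of $G$ has the same value as its neighbors. Define $z$ by~\eqref{eq:theta}.

Fix $u$, let $B=u+B_5$, and take a local lift $(w',z')$ at $u$. If $B\not\subset G$, then $w'=w$ on $B\setminus G$, and hence on the connected set $B$. If $B\subset G$, then $w$ and $w'$ take constant values $c$ and $c'$ on $B$, and we replace the local lift by $(\bar c,T^{s(c')-s(c)}z')$. In both cases we have a local lift with $w'=w$ on $B$. By~\eqref{eq:theta}, it also has $z'=z$ on $u+B_4$. Thus $w$ and $z$ satisfy the equation of $L$ at $u$, and $\phi(w,z)(u)=\xi(u)$. As $u$ is arbitrary, $\xi\in X$.
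\end{proof}

\subsection{A consequence in higher dimensions}
The literal extension of Corollary~\ref{cor:plane} to higher dimensions is false, even if recodings are replaced by arbitrary isomorphisms.

\begin{cor}\label{cor:highdim}
For every $d\ge3$ there are a polytopal $\Z^d$-shift of finite type and an integer simplex $\cP$ such that $\lambda$ is expansive whenever $H_\lambda$ is generic for $\cP$, but $\cP$ is not a coding polytope for any isomorphic shift.
\end{cor}

\begin{proof}
Let $X$ be the shift of Section~\ref{sec:sft}, let $\pr$ be the projection to the first two coordinates, and set $\widetilde X=\{x\circ\pr\colon x\in X\}$. This is a shift of finite type, and the unit cube is a coding polytope for it. Every $\lambda$ with $\lambda\cdot e_k\ne0$ for some $k\ge3$ is expansive. So the nonexpansive directions are the three directions of $X$, extended by zeros. Let $\cP$ have vertices
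\[
0,\quad 3e_1,\quad 3e_2,\quad e_1+e_2+e_k\quad(3\le k\le d).
\]
Each nonexpansive direction attains its minimum along an edge of $\cP$.

Any shift isomorphic to $\widetilde X$ is constant along $e_3,\dots,e_d$, and so has the form $\{x\circ\pr\colon x\in X_\alpha\}$. Each vertex of the triangle $\pr(\cP)$ has only one preimage in $\cP$. So if $\cP$ were a coding polytope for this shift, then $\pr(\cP)$ would be a coding polygon for $X_\alpha$. This is impossible by Theorem~\ref{th:polytopal} and the first part of Theorem~\ref{th:examples}.
\end{proof}

\subsection{Irrational directions}
We shear a three dot system by one unit at each row in a set of irrational density. Accumulating small shears to reach an irrational slope is also the strategy in~\cite{hochman}. The difficulty here is that a layer which simply marked the chosen rows would make both vertical directions nonexpansive. Instead we read the marks from a subsystem of a product of three dot systems. It is built from their self-similarity, in the spirit of Einsiedler's constructions~\cite{E}.

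Write $\F_4=\{0,1,\omega,\omega^2\}$. For $k\in\Z$, let $L_k\subset\F_4^{\Z^2}$ be the kernel of the operator
\[
(f_kx)(i,j)=x(i,j)+x(i-k,j+1)+x(i-k+1,j+1).
\]
For real $k$, let $\cN_k$ be the set of directions
\[
(0,-1),\qquad(1,k),\qquad(-1,1-k).
\]
By Example~\ref{ex:algebraic}, these are the nonexpansive directions of $L_k$ when $k\in\Z$.

Let $I=\{0,3,6,\dots,45\}$. For $a\in\Z/4\Z$, let $I_a$ consist of the four elements of $I$ that are congruent to $a$. Given $w=(x_k)_{k\in I}\in\prod_{k\in I}L_k$, define $\mu(w)(u)=1$ if at least three of the four sums $\sum_{k\in I_a}x_k(u)$ are nonzero, and $\mu(w)(u)=0$ otherwise.

\begin{lemma}\label{lem:marks}
Let $(b_t)_{t\ge0}$ be a sequence in $\{0,1\}$, and let $m\colon\Z\to\{0,1\}$ be the indicator function of
\[
\bigcup_{t\colon b_t=1}\bigl(3\cdot4^t+4^{t+1}\Z\bigr).
\]
There exists $w^*\in\prod_{k\in I}L_k$ with $\mu(w^*)(i,j)=m(j)$ for all $i,j$.
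\end{lemma}

\begin{proof}
Given $y\in L_0$, define $y'(i,j)=0$ if $i$ is even and $j$ is odd, and $y'(i,j)=y(\lfloor i/2\rfloor,\lfloor j/2\rfloor)$ otherwise. Then $y'\in L_0$. Indeed, when $i$ and $j$ are both odd, the equation for $y'$ at $(i,j)$ is an equation for $y$. In the other three cases, one term is zero and the other two are equal. Applying this operation twice gives a map $J_0\colon L_0\to L_0$ with
\[
(J_0y)(i,j)=\binom{i\bmod4}{j\bmod4}\,y(\lfloor i/4\rfloor,\lfloor j/4\rfloor).
\]
The substitution $x(i,j)=y(i+kj,j)$ identifies $L_0$ with $L_k$. It carries $J_0$ to a map $J_k\colon L_k\to L_k$ that satisfies
\begin{gather}
(J_kx)(i,4j)=x(\lfloor i/4\rfloor,j),\label{eq:J1}\\
(J_kx)(i,j)=0\quad\text{unless }\binom{(i+kj)\bmod4}{j\bmod4}\text{ is odd}.\label{eq:J2}
\end{gather}
For fixed $(i,j)$, this binomial coefficient is odd for exactly two residues of $k$ modulo $4$ if $j\equiv1$ or $2\pmod4$, and for exactly one if $j\equiv3\pmod 4$.

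Define $g(i,j)=\omega^{i+j}$ if $j\equiv3\pmod4$, and $g(i,j)=0$ otherwise. We claim that there exist $q_k\in L_k$ such that
\begin{equation}\label{eq:split}
\sum_{k\in I_a}q_k=g\quad\text{for each }a.
\end{equation}
If $3$ divides $k$, then $f_k$ sends $\omega^{i+j}\eta(j)$ to $\omega^{i+j}(\eta(j)+\eta(j+1))$, since $\omega+\omega^2=1$. Four such operators send it to $\omega^{i+j}(\eta(j)+\eta(j+4))$. Thus $\prod_{k\in I_a}f_k$ annihilates $g$.

Now view $\F_4^{\Z^2}$ as the linear dual of $\F_4[t_1^{\pm1},t_2^{\pm1}]$. Then $L_k$ is the annihilator of the ideal generated by $f_k=1+t_2t_1^{-k}(1+t_1)$. These polynomials are irreducible and pairwise nonassociate, so the intersection of the ideals for $k\in I_a$ is generated by their product. The annihilator of a finite intersection of subspaces is the sum of their annihilators. Hence $g\in\sum_{k\in I_a}L_k$, proving~\eqref{eq:split}.

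Let $w_n$ have components $x_k=\sum_{0\le l<n}b_lJ_k^lq_k$. Suppose that $j=4^tj'$ with $4\nmid j'$ and $t<n$, and put $i'=\lfloor i/4^t\rfloor$. Since $g$ vanishes on rows divisible by $4$, equations~\eqref{eq:J1} and~\eqref{eq:split} give
\[
\sum_{k\in I_a}x_k(i,j)=b_t\,g(i',j')+\sum_{t<l<n}b_l\sum_{k\in I_a}(J_k^{l-t}q_k)(i',j').
\]
The first term on the right is nonzero exactly when $m(j)=1$. By~\eqref{eq:J2}, the double sum vanishes for at least two values of $a$, and for at least three if $j'\equiv3\pmod4$. Therefore $\mu(w_n)(i,j)=m(j)$. On the row $j=0$ all four sums vanish, again by~\eqref{eq:J1} and~\eqref{eq:split}, and $m(0)=0$. Any limit point of $(w_n)$ can be taken as $w^*$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:examples}]
Choose a sequence $(b_t)$ that is not eventually periodic, so that $\rho=\sum_tb_t4^{-t-1}$ is irrational. For each $n$, the function $m$ agrees off $4^n\Z$ with a periodic function whose mean is within $4^{-n}$ of $\rho$. Hence the averages of $m$ over long intervals converge uniformly to $\rho$.

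Let $Y$ be the orbit closure of the coloring $w^*$ of Lemma~\ref{lem:marks}. For each $w\in Y$, the value $\mu(w)(i,j)$ is a function $m_w(j)$ of $j$ alone, with the same uniform mean. Let $X$ be the subshift of pairs $(w,z)\in Y\times\F_4^{\Z^2}$ that satisfy
\[
z(i,j)+z(i-m_w(j),j+1)+z(i-m_w(j)+1,j+1)=0
\]
for all $i,j$.

Define $c_w\colon\Z\to\Z$ by $c_w(0)=0$ and $c_w(j+1)-c_w(j)=m_w(j)$, and set $\Phi_w(i,j)=(i+c_w(j),j)$. Then $(w,z)\in X$ if and only if $z=y\circ\Phi_w$ for some $y\in L_0$. For $\lambda=(\lambda_1,\lambda_2)$, put $\lambda'=(\lambda_1,\lambda_2-\rho\lambda_1)$. Since $c_w(j)=\rho j+o(|j|)$ and $|c_w(j)|\le|j|$, we have
\[
\lambda'\cdot\Phi_w(p)=\lambda\cdot p+o(|p|),\qquad \tfrac12|p|\le|\Phi_w(p)|\le2|p|.
\]
So the support of $y\circ\Phi_w$ is $\lambda$-sublinear if and only if the support of $y$ is $\lambda'$-sublinear. Also, $\lambda\in\cN_\rho$ if and only if $\lambda'\in\cN_0$.

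If $\lambda\in\cN_\rho$, some nonzero $y\in L_0$ has $\lambda'$-sublinear support. Applying Lemma~\ref{lem:sublinear} to the pair $(w,y\circ\Phi_w)$ and $(w,0)$ shows that $\lambda$ is nonexpansive for $X$. In particular, the irrational directions $(1,\rho)$ and $(-1,1-\rho)$ are nonexpansive.

Suppose next that $\lambda\notin\cN_k$ for all $k\in I\cup\{\rho\}$, and that $(w,z),(w',z')\in X$ agree on $H_\lambda$. Then $w=w'$, and $z-z'=y\circ\Phi_w$ for some $y\in L_0$ with $\lambda'$-sublinear support. Lemma~\ref{lem:sublinear} gives $y=0$. Thus all nonexpansive directions lie in the finite set $\bigcup_{k\in I\cup\{\rho\}}\cN_k$. This set contains no opposite pair, because no two elements of $I\cup\{\rho\}$ differ by $1$.
\end{proof}

\section{Further directions}

For $d\ge3$, Theorem~\ref{th:iso} reduces the isomorphism problem to one direction at a time, but we have an intrinsic description of the resulting condition only in the plane.

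\begin{question}
What is the analogue of Definition~\ref{def:intrinsic} and Proposition~\ref{prop:intrinsic} for $d\ge3$?
\end{question}

Our construction of irrational directions uses sixteen auxiliary layers and an orbit closure.

\begin{question}
Can the shift in the second part of Theorem~\ref{th:examples} be chosen to have exactly three nonexpansive directions? Can it be of finite type?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL}
{\sc M.~Boyle \& D.~Lind}.
Expansive subdynamics.
{\em Trans. Amer. Math. Soc.} {\bf 349} (1997), no. 1, 55--102.

\bibitem{CLN}
{\sc T.~Coquand, H.~Lombardi, \& S.~Neuwirth}.
Lattice-ordered groups generated by an ordered group and regular systems of ideals.
{\tt arXiv:1701.05115}

\bibitem{CK}
{\sc V.~Cyr \& B.~Kra}.
Nonexpansive $\Z^2$-subdynamics and Nivat's conjecture.
{\em Trans. Amer. Math. Soc.} {\bf 367} (2015), no. 9, 6487--6537.

\bibitem{DMP}
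{\sc S.~Donoso, A.~Maass, \& S.~Petite}.
A geometric framework for asymptoticity and expansivity in topological dynamics.
{\tt arXiv:2210.00115}

\bibitem{E}
{\sc M.~Einsiedler}.
Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups.
{\em Bull. London Math. Soc.} {\bf 36} (2004), no. 3, 321--331.

\bibitem{ELMW}
{\sc M.~Einsiedler, D.~Lind, R.~Miles, \& T.~Ward}.
Expansive subdynamics for algebraic $\Z^d$-actions.
{\em Ergodic Theory Dynam. Systems} {\bf 21} (2001), no. 6, 1695--1729.

\bibitem{FK}
{\sc J.~Franks \& B.~Kra}.
Polygonal $\Z^2$-subshifts.
{\tt arXiv:1901.10432}

\bibitem{hochman}
{\sc M.~Hochman}.
Non-expansive directions for $\Z^2$ actions.
{\em Ergodic Theory Dynam. Systems} {\bf 31} (2011), no. 1, 91--112.

\bibitem{ledrappier}
{\sc F.~Ledrappier}.
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant.
{\em C. R. Acad. Sci. Paris} {\bf 287} (1978), 561--563.

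\bibitem{PDDK}
{\sc V.~B.~Priezzhev, D.~Dhar, A.~Dhar, \& S.~Krishnamurthy}.
Eulerian walkers as a model of self-organized criticality.
{\em Phys. Rev. Lett.} {\bf 77} (1996), 5079--5082.

\bibitem{salo-note}
{\sc V.~Salo}.
A note on directional closing.
{\tt arXiv:1902.02076}

\bibitem{salo-corners}
{\sc V.~Salo}.
Cutting corners.
{\em J. Comput. System Sci.} {\bf 128} (2022), 35--70.

\bibitem{schmidt}
{\sc K.~Schmidt}.
{\em Dynamical systems of algebraic origin.}
Birkh\"auser, Basel, 1995.

\bibitem{sikora}
{\sc A.~S.~Sikora}.
Topology on the spaces of orderings of groups.
{\em Bull. London Math. Soc.} {\bf 36} (2004), no. 4, 519--526.

\end{thebibliography}
\end{document}
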